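\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Rotating boundary layers over a rough bottom with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady Navier--Stokes--Coriolis system above a rough bottom, with Dirichlet data that do not decay along the boundary. Dalibard and G\'erard-Varet constructed solutions decaying like $y_3^{-1/3}$ for small tangential data in $H^2_{uloc}$. We remove the smallness assumption when the bottom and the data are periodic in one horizontal direction and arbitrary in the other. An external flow of any strength along the periodic direction is allowed. When there is no periodicity at all, we extend the small data theorem to the exact class of admissible boundary values, and we show that the exponent $1/3$ is optimal.
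\end{abstract}

\section{Introduction}

A rapidly rotating viscous fluid adjusts to a horizontal wall within a thin Ekman layer. Suppose that the wall has asperities as large as the thickness of this layer, and that the Rossby number is of the same order. Then no term of the equations can be neglected, and the flow in the layer solves
\begin{equation}\label{BL}
\left\{\begin{aligned}
v\cdot\na v+e\times v+\na p-\Delta v&=0\quad\text{in }\Om=\{y_3>\gamma(y_1,y_2)\},\\
\dv v&=0\quad\text{in }\Om,\\
v|_{\pa\Om}&=\phi .
\end{aligned}\right.
\end{equation}
Here $e=e_3$, and $\gamma$ is bounded and Lipschitz. The datum $\phi$ does not decay, so the solutions have infinite energy.

\medskip
G\'erard-Varet \cite{GV} studied \eqref{BL} for doubly periodic roughness. In that case the energy per period is finite, and the flow converges exponentially as $y_3\to\infty$. For general roughness, the linear Stokes--Coriolis system was solved by Dalibard and Prange \cite{DP}, after the work of G\'erard-Varet and Masmoudi \cite{GVM} on the Stokes system. Dalibard and G\'erard-Varet \cite{DGV} then treated the nonlinear problem. They proved that if $\phi$ is tangent to $\pa\Om$ and small in $H^2_{uloc}$, there is a small solution decaying like $y_3^{-1/3}$. Later works deal with rough coasts in the quasigeostrophic model \cite{LR}, with smooth topography \cite{CFG}, and with large-scale regularity in the absence of rotation \cite{HP,HPZ}. To our knowledge, the theorem of \cite{DGV} is still the best result on \eqref{BL} for non-decaying data that are not doubly periodic.

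\medskip
Our main purpose is to construct solutions for large data. Two remarks explain the setting.
\begin{enumerate}
\item At height $\ell^3$, the flow varies over horizontal distances $\ell$ and has size $\|\phi\|/\ell$. Its local Reynolds number is thus of order $\|\phi\|$ at every height, and decay does not make the problem perturbative.
\item If the data are periodic in $y_2$, the flow far from the wall depends essentially on $(y_1,y_3)$ only. It is then advected horizontally by $v_1$ alone, and rotation makes this component small. We exploit this mechanism. No structure is needed in the variable $y_1$. In particular, all ridged bottoms $\gamma=\gamma(y_1)$ are covered.
\end{enumerate}

\section{Statement of the results}

We write $y=(y_h,z)$ and $\zz=1+|z|$, and we regard functions on $\pa\Om$ as functions of $y_h$. The norm of $H^s_{uloc}$ is the supremum of the $H^s$ norms over balls of radius one. Solutions are understood in $H^1_{loc}(\ov\Om)\times L^2_{loc}(\ov\Om)$. The flux of $\phi$ is
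$$j_\phi:=\phi_3-\phi_h\cdot\na\gamma ,$$
so that $j_\phi=0$ means $\phi\cdot n=0$.

\begin{theorem}\label{large}
Let $\gamma$ be bounded and Lipschitz, $\phi\in H^{1/2}_{uloc}$ and $U\in\R$. Assume that $\phi\cdot n=0$, or more generally that $j_\phi=\dv_h\nu$ with $\nu\in H^{1/2}_{uloc}$. Assume that $\gamma,\phi,\nu$ are $T$-periodic in $y_2$. Then \eqref{BL} has a solution, $T$-periodic in $y_2$, such that
$$\|\zz^{1/3}(v-Ue_2)\|_{H^1_{uloc}(\Om)}+\|\zz^{2/3}\na v\|_{L^2_{uloc}(\Om)}\le C .$$
The constant depends only on $T$ and on bounds for $\|\gamma\|_{W^{1,\infty}}$, $|U|$ and $\|(\phi,\nu)\|_{H^{1/2}_{uloc}}$. None of these quantities needs to be small.
\end{theorem}

The choice $\phi=0$ gives the Ekman layer driven by a geostrophic flow $Ue_2$, at any Reynolds number. External flows were left open in \cite{DGV}, even small ones.

Our second result assumes no periodicity. Fix an even $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Let $\cX$ and $\cY$ be the spaces with norms
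$$\|\phi\|_{\cX}:=\|\phi\|_{H^{1/2}_{uloc}}+\sup_{\ell\ge1}\ell\,\|\psi(\ell|D_h|)j_\phi\|_{L^\infty},\qquad
\|v\|_{\cY}:=\|\zz^{1/3}v\|_{H^1_{uloc}(\Om)} .$$
The condition on $j_\phi$ says that its low frequencies belong to $\dot B^{-1}_{\infty,\infty}$.

\begin{theorem}\label{small}
Let $\gamma$ be bounded and Lipschitz.
\begin{enumerate}
\item[(i)] If \eqref{BL} has a solution $v\in\cY$, then $\phi\in\cX$.
\item[(ii)] There are $\delta_0,C>0$ such that, if $\|\phi\|_\cX\le\delta_0$, then \eqref{BL} has exactly one solution $v$ with $\|v\|_\cY\le C\delta_0$. It satisfies $\|v\|_\cY\le C\|\phi\|_\cX$.
\item[(iii)] For $\gamma=0$, there are tangential data $\phi(y_1)$, arbitrarily small in any $C^k_b$, for which this solution is not $o(z^{-1/3})$, and for which $p$ does not converge uniformly to a constant as $z\to\infty$.
\end{enumerate}
\end{theorem}

Part (ii) contains the assertions of \cite[Theorem 1]{DGV} on the velocity. It lowers the regularity of the data from $H^2_{uloc}$ to $H^{1/2}_{uloc}$ and drops the non-penetration condition. By (i), the class $\cX$ cannot be enlarged. The statement in the arXiv version of \cite{DGV} also includes the bound $\zz^{1/3}p\in L^2_{uloc}$, which fails for the example in (iii). What decays is $\na p$, which is $O(z^{-1/3})$ by the equation and interior regularity.

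We do not reach the natural common extension of the two theorems, namely existence for large data without any periodicity. We also do not treat external flows across the periodic direction, and we claim no uniqueness for large data.

\medskip
The main difficulty in Theorem \ref{large} is that the energy injected along a long stretch of the wall might concentrate in one place. In a channel, this is ruled out by the backward induction of Ladyzhenskaya and Solonnikov \cite{LS}. That argument needs a Poincar\'e inequality, which is missing here for the $y_2$-average of the flow. The transparent boundary conditions of \cite{GVM,DP,DGV} do not help, since they require the upper flow to be linear or small. We run the induction on boxes of width $L$ and height $L^3$, in the spirit of large-scale regularity theory \cite{AL,HP}. The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:lin} contains the linear theory. A reflection reduces the far field to a problem in $\R^3$, which we analyze by an anisotropic dyadic decomposition.
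\item Section \ref{sec:large} proves Theorem \ref{large}. We first derive a nonlinear substitute for the Poincar\'e inequality. We then localize the energy with a cut-off that depends on $y_1+\bar v_2$ rather than on $y_1$, where $\bar v_2$ is the $y_2$-average of $v_2$. This is the absolute momentum coordinate of frontogenesis theory \cite{HB}. It is almost transported by the flow, so the worst part of the energy flux cancels.
\item Section \ref{sec:small} proves Theorem \ref{small}. Two lemmas of a classical nature are proved in the Appendix.
\end{itemize}

After a vertical translation we may assume $-M<\gamma<-1$. Throughout, $\zeta(z)$ is smooth and nondecreasing, equal to $0$ for $z\le1/4$ and to $1$ for $z\ge3/4$. The \emph{reflection} of a flow across a horizontal plane is its extension with $v_h,p$ even and $v_3$ odd. It preserves the equations. We use freely the interior $L^q$ estimates for the Stokes system, Bogovski\u\i's right inverse of the divergence, and the Ne\v cas inequality $\inf_c\|p-c\|_{L^2}\le C\|\na p\|_{H^{-1}}$ on bounded Lipschitz domains; see \cite{Galdi}.

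\section{The Stokes--Coriolis system with a source term}\label{sec:lin}

Set $\|F\|_*:=\|\zz^{2/3}F\|_{L^2_{uloc}}$. The result of this section is the following.

\begin{proposition}\label{lin}
If $\phi\in\cX$ and $\|F\|_*<\infty$, the system
$$e\times v+\na p-\Delta v=\dv F,\quad \dv v=0\ \text{ in }\Om,\qquad v|_{\pa\Om}=\phi$$
has a unique solution $v\in\cY$, and $\|v\|_\cY\le C(\|\phi\|_\cX+\|F\|_*)$.
\end{proposition}

\subsection{The Green function of the whole space}

Consider the system
\begin{equation}\label{SC}
e\times V+\na P-\Delta V=\cF,\qquad \dv V=d\qquad\text{in }\R^3 .
\end{equation}
Eliminating the pressure gives $\hat V=G\hat\cF+G'\hat d$ for $k\ne0$ (compare \cite{KY}), where
$$G(k)f=-\frac{|k|^2k\times(k\times f)+k_3\,k\times f}{|k|^6+k_3^2},\qquad
G'(k)=-i\,\frac{|k|^4k-|k|^2e\times k+k_3e}{|k|^6+k_3^2}.$$
For dyadic $\ell\ge1$, and for $\lambda=0$ or $\lambda\ge2$, define
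$$\Pi_\ell=\psi(\ell|D_h|)\psi(\ell^3D_z),\qquad \Lambda_\ell=\Pi_\ell-\Pi_{2\ell},\qquad S_\lambda=\psi(\lambda|D_h|)\psi(\lambda D_z).$$
Thus $S_0$ is the identity, and $S_\lambda\Pi_1=S_\lambda$ for $\lambda\ge2$.

\begin{lemma}\label{kernel}
Let $\rho=\max(\ell,\lambda)$ and $\cB_{\rho,\ell}(y)=\rho^{-2}\ell^{-3}(1+|y_h|/\rho+|z|/\ell^3)^{-100}$. Then $S_\lambda\Lambda_\ell=0$ unless $\rho\le16\ell^3$. The kernels of $\pa_h^\alpha\pa_z^mS_\lambda\Lambda_\ell G(D)$ and $\rho^{-1}\pa_h^\alpha\pa_z^mS_\lambda\Lambda_\ell G'(D)$ are bounded by $C\ell^{3-3m}\rho^{-1-|\alpha|}\cB_{\rho,\ell}$.
\end{lemma}

\begin{proof}
On the spectrum of $\Lambda_\ell$ we have $|k_h|\ge1/(2\ell)$ or $|k_3|\ge1/(8\ell^3)$. This gives the first claim. Put $\xi=\rho k_h$, $\tau=\ell^3k_3$ and $\kappa=\rho k=(\xi,\rho\ell^{-3}\tau)$. Then $\rho\ell^{-3}G$ and $\ell^{-3}G'$ are rational functions of $(\xi,\tau)$ with bounded coefficients. Their denominator $(\ell/\rho)^6|\kappa|^6+\tau^2$ is at least $1/64$ on the support of the cut-offs. After multiplication by the cut-offs, they are therefore supported in $\{|\xi|,|\tau|\le2\}$ and bounded in every $C^n$, uniformly in $\ell$ and $\lambda$. Fourier inversion gives the result.
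\end{proof}

The operators $(1-\Pi_1)G(D)$ and $(1-\Pi_1)G'(D)$ are classical multipliers of orders $-2$ and $-1$. Their kernels are smooth away from the origin and rapidly decreasing. Hence they map $H^{-1}_{uloc}$ and $L^2_{uloc}$ respectively into $H^1_{uloc}$, with any polynomial weight. Summing over $\ell$, we see that the kernel $\Gamma$ of $G(D)$ satisfies
\begin{equation}\label{Gamma}
|\na^m\Gamma|\le C|y|^{-1-m}\ \ (|y|\le1),\qquad
|\na^m\Gamma|\le C(|y_h|+|z|^{1/3})^{-3-m}\ \ (|y|\ge1).
\end{equation}

\begin{lemma}\label{whole}
Let $\cF=f+\dv F$ and $d=j_\phi(y_h)\vartheta(z)$, where $f$ is supported in a fixed horizontal slab and $\vartheta\in C_c^\infty(\R)$. Then \eqref{SC} has a solution with
$$\|\zz^{1/3}V\|_{H^1_{uloc}}\le C\big(\|f\|_{L^2_{uloc}}+\|F\|_*+\|\phi\|_\cX\big),$$
whenever the right-hand side is finite. It is the only tempered solution such that $\Pi_\ell V\to0$ as $\ell\to\infty$. If the data are invariant under a reflection, so is $V$.
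\end{lemma}

\begin{proof}
The data determine $(1-\Pi_1)V$ and each $\Lambda_\ell V$, which gives uniqueness. Normalize the sum of the three norms to $1$. In $\Lambda_\ell V$ we may replace $j_\phi$ by $\psi(\ell|D_h|/2)j_\phi=O(1/\ell)$. Lemma \ref{kernel} gives
$$|\Lambda_\ell V|+|\na\Lambda_\ell V|\le C\ell^{-1}(1+|z|/\ell^3)^{-1}+C\ell(\ell^3+|z|)^{-2/3}.$$
The sum over $\ell$ is $O(\zz^{-1/3})$. So the series $(1-\Pi_1)V+\sum_\ell\Lambda_\ell V$ converges and has the symmetries of the data. Since $\Pi_\ell\cF\to0$ and $\Pi_\ell d\to0$, its sum satisfies the divergence equation and the curl of the momentum equation.
\end{proof}

\subsection{Lifting of the boundary data}

We need a uniformly local form of the Leray--Hopf extension; see the Appendix for the proof. In the absence of periodicity we take $T=1$.

\begin{lemma}\label{lift}
Let $\phi,\nu\in H^{1/2}_{uloc}$ with $j_\phi=\dv_h\nu$. Then $\phi$ is the trace of a sum $\sum_{k\in\Z\times T\Z}a_k$, where $\dv a_k=0$, $\|a_k\|_{H^1(\Om)}\le C$, and $a_k$ is supported in $\{|y_h-k|\le C,\ z<-1/2\}$. Every partial sum $a$ satisfies
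\begin{equation}\label{hopf}
\big\||a|\,u\big\|_{L^2(\omega)}\le\tfrac1{16}\|\na u\|_{L^2(\omega)}
\end{equation}
whenever $u|_{\pa\Om}=0$ and $\omega$ is the part of $\Om\cap\{z<0\}$ above a cell of the lattice. The constant $C$ depends only on $T$ and on bounds for the norms of $\gamma,\phi,\nu$. If these three functions are $T$-periodic in $y_2$, then $a_{k+Te_2}=a_k(\cdot-Te_2)$.
\end{lemma}

\subsection{Proof of Proposition \ref{lin}}

\emph{Step 1: reduction.} Extend $F$ by zero to $\{z>-M-1\}$, and let $d=j_\phi\,\zeta'(z+M+1)$. Reflect these data across $\{z=-M-1\}$, and let $v^1$ be the field given by Lemma \ref{whole}. As $v^1_3$ vanishes on that plane, the flux of $\phi-v^1|_{\pa\Om}$ is $\dv_h\nu$, with $\nu=\int_{-M-1}^\gamma v^1_h\,dz\in H^1_{uloc}$. We subtract $v^1$ and the lift $a$ of Lemma \ref{lift}, and we write $e\times a$ as a $z$-derivative. We may thus assume that $\phi=0$ and that $F$ is supported in $\{z\le-1/2\}$.

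\medskip\noindent
\emph{Step 2: a priori estimate.} Let $v$ be a solution with $v\in\cY$ or $\na v\in L^2(\Om)$. Set
$$\cE(L)=\sup_{x\in\R^2}\int_{\Om\cap\{|y_h-x|<L,\ z<2\}}|\na v|^2,\qquad q=\int_\gamma^zv_h,$$
so that $v_3=-\dv_hq$. Define $V=(\pa_z(\zeta q),\zeta v_3)$ and $P=p$ for $z>0$, and reflect them across $\{z=0\}$. They solve \eqref{SC} with $d=0$ and $\cF=f_0+\pa_1f_1+\pa_2f_2$, where $f=(f_0,f_1,f_2)$ is supported in $\{|z|\le1\}$. Here $f_1,f_2$ account for the term $\Delta_h(\zeta'q)$. The pressure is not cut off, so it enters $f$ only through $\na p$. By interior estimates and Poincar\'e's inequality, the $L^2$ norm of $f$ above any disc of radius $L\ge1$ is at most $C\cE(L)^{1/2}$. Moreover $\Pi_\ell V\to0$; in the finite energy case this holds because $V\in L^6$. Lemma \ref{whole} gives $V=\Gamma*\cF$ and $\|v\|_\cY\le C\cE(1)^{1/2}$.

On $\{z=2\}$ we have $q=\int_0^2V_h\,dz$ and $\na p=\Delta V-e\times V$. By \eqref{Gamma}, each of the traces of $q$, $\na_hp$, $v$, $\pa_zv$ on this plane has the form $\cK f$, where $\cK$ is a convolution in $y_h$ with an integrable operator-valued kernel. Let $\eta(y_h)$ be a standard cut-off between concentric discs of radii $L$ and $2L$. Minkowski's inequality gives
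\begin{equation}\label{comm}
\|\eta\cK f-\cK(\eta f)\|_{L^2(\R^2)}\le C\cE(L)^{1/2}\int\|\cK(x)\|\min(1,|x|/L)\,dx=o(1)\,\cE(L)^{1/2}
\end{equation}
as $L\to\infty$. As in \cite{DP}, we test the equation in $\{z<2\}$ with the solenoidal field $(\eta^2v_h,-\dv_h(\eta^2q))$. This yields
$$\int_{z<2}\eta^2|\na v|^2+\int_{z=2}\eta^2(q\cdot\na_hp-v\cdot\pa_zv)\le CL^{-1}\cE(L)+CL\|F\|_*\cE(L)^{1/2}.$$
Let $(V^\eta,P^\eta)$ be the solution of \eqref{SC} associated with $\eta f$. By \eqref{comm} and Plancherel's theorem, the second integral equals, up to an error $o(1)\cE(L)$,
$$\int_{\R^2}\mathrm{Re}\big(\hat P^\eta\ov{\hat V^\eta_3}-\pa_z\hat V^\eta\cdot\ov{\hat V^\eta}\big)(\xi,2)\,d\xi .$$
Here the hat is the unitary Fourier transform in $y_h$, and we used $V_3^\eta|_{z=0}=0$. For $\xi\ne0$, the energy identity on $(2,\infty)$ shows that the integrand equals $\int_2^\infty|\widehat{\na V^\eta}|^2dz\ge0$. Fixing $L$ large, we obtain $\cE(L)\le C\|F\|_*^2$, hence $\|v\|_\cY\le C\|F\|_*$.

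\medskip\noindent
\emph{Step 3: conclusion.} Uniqueness follows from Step 2. If $F$ has compact support, the Lax--Milgram lemma on an exhaustion of $\Om$ provides a solution with $\na v\in L^2$. For general $F$, we truncate and pass to the limit using Step 2.\qed

\section{Proof of Theorem \ref{large}}\label{sec:large}

\subsection{Approximate solutions and local estimates}

Replace $(v,p,\phi,\nu)$ by $(v-Ue_2,\,p-Uy_1,\,\phi-Ue_2,\,\nu+U\gamma e_2)$. The relation $j_\phi=\dv_h\nu$ is preserved, and the equations become
\begin{equation}\label{NS}
(v+Ue_2)\cdot\na v+e\times v+\na p-\Delta v=0,\qquad\dv v=0 .
\end{equation}
In this section $y_2$ ranges over $\R/T\Z$, with normalized measure. We write $x=y_1$ and $X=(x,z)$, and we identify a set of points $X$ with its product by $\R/T\Z$. The $y_2$-average of a function $f$ is $\bar f$, and $f'=f-\bar f$. We set $\Phi=p+|v|^2/2$.

Let $a=\sum_{|k_1|\le n}a_k$, with $a_k$ from Lemma \ref{lift}. Leray's method on an exhaustion of $\Om$ gives a solution $v=a+\tilde v$ of \eqref{NS}, with periodic pressure, $\tilde v|_{\pa\Om}=0$ and $\na\tilde v\in L^2(\Om)$. Indeed, the terms $U\pa_2\tilde v$ and $e\times\tilde v$ do no work, so \eqref{hopf} gives $\|\na\tilde v\|_2^2\le\frac1{16}\|\na\tilde v\|_2^2+C_n\|\na\tilde v\|_2$. By local compactness, \emph{it suffices to prove the estimate of Theorem \ref{large} for this solution, uniformly in $n$.} Constants depend on $n$ only when they are written $C_n$.

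For $z\ge0$, let $b(X)$ be the square of side $1$ centred at $X$. Let $B(X)$ be the part of $\Om$ in the square of side $2M+8$ centred at $X$. Define
$$g(X)=\|\na v\|_{L^2(B(X))}+\mathbf 1_{z\le3},\qquad N(X)=\|v\|_{L^2(B(X))}+g(X),$$
and extend $g$ and $N$ evenly in $z$. Poincar\'e's and Fubini's theorems give
\begin{equation}\label{basic}
N\le Cg\ \text{ for }|z|\le3,\qquad g(X)^2\le C\int_{|\tilde X-X|<2}g^2,\qquad N(X)^2\le C\int_{|\tilde X-X|<2}N^2 .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{local}
Let $z\ge0$ and $\eps>0$. With norms taken on $b(X)$, and $g,N$ evaluated at $X$,
\begin{enumerate}
\item[(a)] $\|\na^2v\|_{3/2}+\|\na p\|_{3/2}\le CN(1+g)$;
\item[(b)] $\|v_1\|_2\le C(1+N)g$;
\item[(c)] $\|v'\|_6\le C\|\na v'\|_2$ and $\|p'\|_2+\|\Phi'\|_2\le C(\|\na v'\|_2+Ng)$;
\item[(d)] $\|\ov{|v|^2}\|_\infty^{1/2}\le C_\eps(1+N)^{1+\eps}$ and $\|\ov{|v'|^2}\|_\infty^{1/2}\le C_\eps(1+N)^\eps(1+g)$;
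\item[(e)] if $w$ is one of $\na\bar v$, $\bar p$, $\ov{v\otimes v}$, then $\|\na w\|_2\le C_\eps(1+N)^\eps N(1+g)$, and the oscillation of $w$ on $b(X)$ is at most $C_\eps(1+N)^{1+\eps}(1+g)$.
\end{enumerate}
\end{lemma}

Estimate (b) comes from the rotation: it bounds $v_1$ itself by a multiple of the gradient.

\subsection{The averaged flow}

Extend $\tilde v$ by zero and let $\chi=\int_{-M}^z\ov{\tilde v_1}$. Then $\bar v_1=\pa_z\chi$ and $\bar v_3=-\pa_x\chi$ for $z>-1/2$. For $z>0$ define
$$V=\zeta\bar v+(\pa_z\zeta)\chi e_1,\qquad P=\bar p,\qquad F_1=\zeta\,\ov{v_1v},\qquad F_3=\zeta\,\ov{v_3v},$$
and extend these fields by reflection across $\{z=0\}$. On $b(X)$ we have
\begin{equation}\label{VN}
\|\na V\|_2\le Cg,\qquad\|V\|_4\le CN,\qquad N\le C(\|V\|_2+g).
\end{equation}
The pair $(V,P)$ solves \eqref{SC} with $d=0$ and $\cF=f-\pa_xF_1-\pa_zF_3$, where $f$ is supported in $\{|z|\le1\}$. By \eqref{basic} and Lemma \ref{local}(a),(b), the $L^1(b(X))$ norms of $f$, $F_1$, $F_3$ are at most $Cg^2$, $CgN(1+N)$, $CN^2$ respectively. Lemma \ref{kernel} then gives
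\begin{equation}\label{LP}
|S_\lambda\Lambda_\ell V|+\rho|\na S_\lambda\Lambda_\ell V|\le C\,\cB_{\rho,\ell}*\Big(\frac{\ell^3}{\rho}\,g^2\mathbf 1_{|z|\le3}+\frac{\ell^3}{\rho^2}\,gN(1+N)+\frac1\rho N^2\Big).
\end{equation}
From now on $\cB_{\rho,\ell}$ denotes the kernel integrated in $y_2$. It has height $C(\rho\ell^3)^{-1}$ and is concentrated on a rectangle of sides $\rho$ and $\ell^3$.

\begin{lemma}\label{noconst}
$\Pi_\ell V\to0$ as $\ell\to\infty$, locally uniformly and in $\mathcal S'$.
\end{lemma}

\begin{proof}
Since $\na V\in L^2(\R^2)$, the means of $V$ on unit squares grow at most logarithmically. Hence $N\le C_n\log(2+|X|)$. Also, the integral of $g^2$ over a vertical strip of width $R\ge1$ is at most $C_nR$. So \eqref{LP} gives $|S_\lambda\Lambda_\ell V(0)|\le C_n\rho^{-1/2}\log^2(2\rho)$.

Taking $\lambda=0$, we see that $\Pi_\ell V(0)$ has a limit $c$. As $|\na\Pi_\ell V|\le C_n\ell^{-1}\log(2\ell+|X|)$, we get $\Pi_\ell V\to c$ locally uniformly and in $\mathcal S'$. It follows that
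$$S_\lambda V(0)=c+\sum_\ell S_\lambda\Lambda_\ell V(0)\longrightarrow c\qquad\text{as }\lambda\to\infty .$$
On the other hand, $V/z\in L^2(\R^2)$ by Hardy's inequality. The product of $z$ with the kernel of $S_\lambda$ is bounded in $L^2(\R^2)$ and tends weakly to zero. Therefore $c=0$.
\end{proof}

\subsection{Induction on scales}

Fix $X_0=(x_0,z_0)$ with $z_0\ge0$. For dyadic $\ell$, let
\begin{gather*}
Q_\ell=\{|x-x_0|<\ell,\ |z-z_0|<\ell^3\},\qquad \beta(\ell)=\min(1,\ell^3/z_0)^{1/10},\\
E(\ell)=\int_{\Om\cap Q_\ell}|\na v|^2,\qquad\mu(\ell)=\ell^{-1}\|N\|_{L^4(Q_\ell)},
\end{gather*}
with $\beta=1$ if $z_0=0$. Set $\sigma=1/20$ and $\delta=1/1000$. For $K\ge1$ and dyadic $L$, consider the property
\begin{equation}\tag{$H_L$}
E(\ell)\le K\beta(\ell)^2\ell\quad\text{and}\quad\mu(\ell)\le\beta(\ell)\ell^{\sigma}\qquad\text{for all dyadic }\ell\ge L .
\end{equation}
It holds for $L$ large enough, depending on $n$ and $X_0$, because $\na v\in L^2$ and $N$ grows at most logarithmically.

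\begin{proposition}\label{induction}
There are $K$ and $L_0$, independent of $n$ and $X_0$, such that $(H_L)$ implies $(H_{L/2})$ for every $L\ge L_0$.
\end{proposition}

In the rest of this subsection we assume $(H_L)$, with $L$ large, and we write $\beta=\beta(L)$. Constants $C$ may depend on $K$, but not on $X_0$ or $L$. We write $A\lessapprox A'$ if $A\le C_\eps L^\eps A'$ for every $\eps>0$.

\subsubsection{Estimates on the velocity}

If $Q_\ell$ meets $\{|z|\le3\}$, then $\beta(\ell)$ is bounded below. Hence
\begin{equation}\label{g}
\|g\|_{L^2(Q_\ell)}+\|g\|_{L^\infty(Q_\ell)}\le C\beta(\ell)\ell^{1/2}\qquad(\ell\ge L).
\end{equation}
A Poincar\'e inequality at scale $\ell$ would bound $\|N\|_{L^2(Q_\ell)}$ by $C\beta(\ell)\ell^{3/2}$. The equation gives a little more.

\begin{lemma}\label{velocity}
For dyadic $\ell\ge L/2$,
\begin{gather*}
\mu(\ell)\le C\beta(\ell)\ell^{-\sigma},\qquad \|gN(1+N)\|_{L^1(Q_\ell)}\le C\beta(\ell)\ell^{5/2-\sigma},\\
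\|N\|_{L^2(Q_\ell)}\le C\beta(\ell)\ell^{3/2-10\delta},\qquad\|N\|_{L^\infty(Q_\ell)}\le C\ell^{1/2}\log\ell .
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that $\mu(\ell)\le C\beta(\ell)\ell^t$ for $\ell\ge L$, where $t=\pm\sigma$, and put $t^*=\max(t,2t)$. By \eqref{g} and H\"older's inequality,
\begin{equation}\label{source}
\|gN(1+N)\|_{L^1(Q_\ell)}\le C\beta(\ell)\ell^{5/2+t^*},\qquad\|N^2\|_{L^2(Q_\ell)}\le C\beta(\ell)\ell^{2+t^*}.
\end{equation}
Let $2\le\lambda\le L$. By Lemma \ref{noconst}, $S_\lambda V=\sum_\ell S_\lambda\Lambda_\ell V$. We estimate each term on $Q_L$ by \eqref{LP}. The bounds \eqref{g} and \eqref{source} grow more slowly than $\ell^3$, so the tails of the kernels contribute only convergent geometric series.

For $\ell\ge L$ we get $|S_\lambda\Lambda_\ell V|\le C\beta(\ell)\ell^{-1/2+t^*}$. These bounds sum to $C\beta L^{-1/2+t^*}$, because $\beta(\ell)\le\beta\,(\ell/L)^{3/10}$ and $t^*\le1/10$.

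For $\ell<L$, the first two terms of \eqref{LP} are at most $C\beta\lambda^{-2}L$ and $C\beta\lambda^{-3}L^{5/2+t^*}$. For the third, we use Young's inequality with $\|\cB_{\rho,\ell}\|_{4/3}\le C(\rho\ell^3)^{-1/4}\le C\lambda^{-1/2}$. Its $L^4(Q_L)$ norm is at most $C\beta\lambda^{-3/2}L^{2+t^*}$. Altogether,
$$L^{-1}\|S_\lambda V\|_{L^4(Q_L)}\le C\beta(L/\lambda)^3L^{-1/2+t^*}\log L .$$

Next, $|V-S_\lambda V|$ is bounded by the convolution of $|\na V|$ with $C|X|^{-1}(1+|X|/\lambda)^{-100}$. So its $L^q(Q_L)$ norm is at most $C\beta\lambda^{2/q}L^{1/2}$ for $q=2,4$. With \eqref{VN} and \eqref{g}, we obtain
$$\|N\|_{L^q(Q_{L/2})}\le C\beta\Big(\lambda^{2/q}L^{1/2}+(L/\lambda)^3L^{4/q-1/2+t^*}\log L\Big),\qquad q=2,4 .$$
The same inequality holds at every scale larger than $L$.

Take first $t=\sigma$, $q=4$ and $\lambda=L^{9/10}$. This gives the bound on $\mu$. We may then take $t=-\sigma$. Now \eqref{source} is the second bound, and the choice $q=2$, $\lambda=L^{1-10\delta}$ gives the third.

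Finally, by the bound on $\mu$, the mean of $V$ on a square of side $\ell$ centred in $Q_\ell$ is $O(\ell^{1/2})$. By Poincar\'e's inequality in the plane, halving the side changes the mean by at most $C\|\na V\|_{L^2(Q_{2\ell})}\le C\ell^{1/2}$. After $\log_2\ell$ halvings, \eqref{VN} gives the last bound.
\end{proof}

\subsubsection{Estimates on the pressure}

Let $r=L^{1-\delta}$. By \eqref{g} and the pigeonhole principle, there are points $x_\pm$ such that
$$\tfrac58L\le\pm(x_\pm-x_0)\le\tfrac34L,\qquad\int_{Q_{2L}\cap\{|x-x_\pm|<5r\}}g^2\le C\beta^2r .$$
Let $\Sigma$ be the union of the two strips $Q_L\cap\{|x-x_\pm|<3r,\ z\ge0\}$. By \eqref{basic},
\begin{equation}\label{row}
g^2\le Cr\ \text{ on }\Sigma,\qquad\int_{|x-x_\pm|<4r}g(x,z)^2\,dx\le Cr\ \text{ for }|z-z_0|<L^3 .
\end{equation}
Together with Lemma \ref{velocity}, this gives
\begin{equation}\label{strip}
\int_\Sigma Ng\le C\beta^2rL^{1-9\delta},\qquad\int_\Sigma g^2(1+g)\le C\beta^2r^{3/2}.
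\end{equation}

\begin{lemma}\label{pressure}
After adding a constant to $p$, we have
$$\|\Phi\|_{L^2(Q_L\cap\{z>0\})}\lessapprox\beta L^{5/2-7\delta},\qquad\|\bar\Phi\|_{L^\infty(\Sigma)}\lessapprox L^{1/2}r .$$
Moreover, $\|p\|_{L^2(B(X))}+\|\Phi\|_{L^2(B(X))}\lessapprox r$ for $X\in\Sigma$ with $z\le3$.
\end{lemma}

\begin{proof}
Let $I=\{z>-1/2,\ |z-z_0|<2L^3\}$ and $Q=(x_0-2L,x_0+2L)\times I$. Fix $\varphi\in C_c^\infty((-1,1))$ of integral one, and set
$$\varphi_\pm(x)=\frac1r\varphi\Big(\frac{x-x_\pm}r\Big),\qquad W=\bar p+\ov{v_3^2}-\pa_z\bar v_3,\qquad\pi_\pm(z)=\int\varphi_\pm W\,dx .$$
The averaged third equation of \eqref{NS} reads $\pa_zW=\pa_x^2\bar v_3-\pa_x\ov{v_1v_3}$. By Lemmas \ref{local}(b) and \ref{velocity},
$$\int_I|\pa_z\pi_\pm|\le Cr^{-3}\|N\|_{L^1(Q_{4L})}+Cr^{-2}\|gN(1+N)\|_{L^1(Q_{4L})}\le C\beta L^{1/2-7\delta}.$$
Lemma \ref{local}(e) and Poincar\'e's inequality in $x$ give
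$$\|W-\pi_\pm\|_{L^2(Q)}\lessapprox L\,\|N(1+g)\|_{L^2(Q_{4L})}\lessapprox\beta L^{5/2-10\delta}.$$
In particular $|\pi_+-\pi_-|\lessapprox\beta L^{1/2-10\delta}$ at some point of $I$. Normalize $p$ by $\pi_+(z_0)=0$. Then $|\pi_\pm|\lessapprox\beta L^{1/2-7\delta}$ on $I$, and $\|W\|_{L^2(Q)}\lessapprox\beta L^{5/2-7\delta}$. Since $\|\Phi-W\|_{L^2(b(X))}\le C(N^2+g)$, the first estimate follows.

Now let $X\in\Sigma$. By Lemma \ref{local}(e), the mean of $W$ on $b(X)$ differs from the mean of $\pi_\pm$ on $(z-\frac12,z+\frac12)$ by
$$\lessapprox\int_{|x-x_\pm|<4r}N(1+g)\,dx .$$
By \eqref{row}, this is $\lessapprox L^{1/2}r$. If $z\le3$, it is $\lessapprox r$, because $N\le Cg$ there. By Lemma \ref{local}(d),(e), the same two bounds hold pointwise on $b(X)$ for $\bar p$ and $\bar\Phi$. Finally, for $z\le3$ we have $\|\na p\|_{H^{-1}(B(X))}+\||v|^2\|_{L^2(B(X))}\le Cg^2\le Cr$, and the Ne\v cas inequality gives the last claim.
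\end{proof}

\subsubsection{Proof of Proposition \ref{induction}}

The bound on $\mu(L/2)$ follows from Lemma \ref{velocity} when $L$ is large. It remains to bound $E(L/2)$.

\medskip\noindent
\emph{Step 1: the cut-off.} Let $\eta_1$ be equal to $1$ on $[x_-+r,x_+-r]$ and to $0$ outside $[x_--r,x_++r]$, with $m$-th derivative $O(r^{-m})$. Let $\eta_2(z)$ be equal to $1$ for $|z-z_0|\le L^3/8$ and to $0$ for $z\ge z_0+L^3/4$, with derivative $O(L^{-3})$. Both take values in $[0,1]$. We distinguish two cases.
\begin{itemize}
\item \emph{Boundary case:} $z_0\le L^3/2$. We take $\eta_2=1$ for $z\le z_0$. Here $\beta=1$.
\item \emph{Interior case:} $z_0>L^3/2$. We take $\eta_2=0$ for $z\le z_0-L^3/4$. All the terms below that are supported in $\{z\le3\}$ then vanish.
\end{itemize}
Define
$$\Theta=x+\zeta(z)\bar v_2,\qquad\eta=\eta_1(\Theta)\eta_2(z)\quad\text{in }\Om\cap Q_L ,$$
and $\eta=0$ elsewhere. By Lemmas \ref{local}(d) and \ref{velocity}, $|\Theta-x|\lessapprox L^{1/2}$, which is much smaller than $r$. So $\eta$ is smooth and equals $1$ on $\Om\cap Q_{L/2}$. Writing a dot for the derivative of a function of one variable, we also see that $\dot\eta_1(\Theta)$ vanishes unless $|x-x_+|<2r$ or $|x-x_-|<2r$.

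Testing \eqref{NS} with $\eta(v-a)$ and using $\pa_2\eta=0$, we find
\begin{equation}\label{energy}
E(L/2)\le\int\eta|\na v|^2=\mathcal I-\int p\,a\cdot\na\eta+\int\Big(\Phi v-\na\frac{|v|^2}2\Big)\cdot\na\eta ,
\end{equation}
where
$$\mathcal I=\int\na v:\na(\eta a)+\int\eta a\cdot\big((v+Ue_2)\cdot\na v+e\times v\big)-\frac12\int_{\pa\Om}\eta|a|^2(a+Ue_2)\cdot\mathbf n$$
and $\mathbf n$ is the outer normal.

\medskip\noindent
\emph{Step 2: the injected energy.} In the boundary case we split $v=a+\tilde v$ in the advecting field. Then \eqref{hopf}, together with the Poincar\'e and trace inequalities in $\{z<0\}$, gives
$$|\mathcal I|\le\tfrac1{16}E(L)+C_0\big(L^{1/2}E(L)^{1/2}+L\big),$$
with $C_0\ge1$ independent of $K$. We now fix $K=(32C_0)^2$. Then $|\mathcal I|\le K\beta^2L/8$ in both cases.

We claim that all the other terms in \eqref{energy} are $\lessapprox\beta^2L^{1-\delta/2}$. Since $\beta^2\le2\beta(L/2)^2$, the claim gives $E(L/2)\le K\beta^2L/4\le K\beta(L/2)^2L/2$ for large $L$, which proves the proposition. To prove the claim, we write
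$$\na\eta=\eta_1(\Theta)\dot\eta_2\,e+\dot\eta_1(\Theta)\eta_2\na\Theta .$$

\medskip\noindent
\emph{Step 3: terms estimated directly.} By Lemmas \ref{velocity} and \ref{pressure}, the contribution of $\dot\eta_2$ is at most
$$CL^{-3}\big(\|\Phi\|_{L^2(Q_L\cap\{z>0\})}+\|g\|_{L^2(Q_L)}\big)\|N\|_{L^2(Q_L)}\lessapprox\beta^2L^{1-17\delta}.$$
All the remaining terms contain $\dot\eta_1(\Theta)=O(1/r)$.

In the layer $\{z<2\}$, the local $L^2$ norms of $p$ and $\Phi$ are $\lessapprox r$. Those of $a$ and $|v||\na\Theta|$ are $\lessapprox g^2$, by Lemma \ref{local}(d). By \eqref{row}, the integrals of $|p\,a\cdot\na\eta|$ and $|\Phi v\cdot\na\eta|$ over this layer are $\lessapprox r$.

By Lemma \ref{local}(c),(d), the local $L^1$ norms of $|v||\na v||\na\Theta|$ and $|\Phi'||v'||\na\Theta|$ are $\lessapprox Ng+L^{1/2}g^2(1+g)$. So the viscous flux, and the flux of $\Phi'v'$ in $\{z>1\}$, are
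\begin{equation}\label{lateral}
\lessapprox\frac1r\int_\Sigma\big(Ng+L^{1/2}g^2(1+g)\big)\le C\beta^2L^{1-\delta/2},
\end{equation}
where we used \eqref{strip}.

\medskip\noindent
\emph{Step 4: the flux carried by the averaged flow.} Since $\ov{\Phi v}=\bar\Phi\bar v+\ov{\Phi'v'}$, the only term left is
$$\mathcal J=\int\theta\,\bar\Phi\,\bar v\cdot\na\Theta,\qquad\theta=\dot\eta_1(\Theta)\,\eta_2(z)\,\zeta(z-1).$$
For $z>1$, the averaged second equation of \eqref{NS} is exactly
$$\bar v\cdot\na\Theta=\bar v_1+\bar v\cdot\na\bar v_2=\dv J,\qquad J=\na\bar v_2-\ov{v_2'v'} .$$
This is the reason for the choice of $\Theta$. Hence
$$\mathcal J=-\int\theta\,\na\bar\Phi\cdot J-\int\bar\Phi\,\na\theta\cdot J .$$
On $b(X)$ we have $\|J\|_2\le Cg(1+g)$ and $\|\na\bar\Phi\|_2\lessapprox N(1+g)$. So the first integral obeys \eqref{lateral}.

For the second, $|\na\theta|\le Cr^{-2}(1+|\na\bar v_2|)+Cr^{-1}\mathbf 1_{z<2}$. The last term contributes $\lessapprox r$, as in Step 3, and only in the boundary case. Furthermore, $(1+|\na\bar v_2|)|J|$ is bounded by $|\na\bar v_2|$ plus a function whose integral on $b(X)$ is at most $Cg^2(1+g)$. By Lemma \ref{pressure} and \eqref{strip}, the remaining contribution is
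$$\lessapprox r^{-2}\big(\beta L^{5/2-7\delta}\cdot\beta r^{1/2}+L^{1/2}r\cdot\beta^2r^{3/2}\big)\le2\beta^2L^{1-\delta/2}.$$
This proves the claim.\qed

\subsection{Decay away from the boundary}

By Proposition \ref{induction}, $(H_{L_0})$ holds for all $n$ and $X_0$, with $L_0$ a fixed dyadic number. By \eqref{basic}, it follows that
$$g\le N\le C\zz^{-1/10}.$$
Moreover $\|g\|_{L^2(Q_\ell)}\le C\ell^{1/2}$ and $\|N\|_{L^2(Q_\ell)}\le C\ell^{3/2}$, for all $\ell\ge1$ and all centres. Inserting these bounds in \eqref{LP}, we get
\begin{equation}\label{low}
|\Lambda_\ell V|+\ell|\na\Lambda_\ell V|\le C/\ell\qquad\text{everywhere.}
\end{equation}

We now improve the exponents. Assume that $N\le C\zz^{-s}$ and $g\le C\zz^{-t}$, with $0<s<1/3$ and $0<t\le2/3$. For $z\ge1$ and $\ell^3\le z$, Lemma \ref{kernel} gives
\begin{align*}
|\Lambda_\ell V|&\le C\big(\ell^{-1}(\ell^3/z)^2+\ell z^{-s-t}+\ell^{-1}z^{-2s}\big),\\
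|\na\Lambda_\ell V|&\le C\big(\ell^{-2}(\ell^3/z)^2+z^{-s-t}\big).
\end{align*}
In the second line we let the gradient act on $F_3$, using $\|\na F_3\|_{L^1(b(X))}\le CNg$. For $\ell^3>z$ we use \eqref{low}. The local $H^{-1}$ norm of $\cF$ is at most $CNg$, so the local $H^1$ norm of $(1-\Pi_1)V$ is $O(\zz^{-s-t})$.

The oscillating part solves
$$U\pa_2v'+e\times v'+\na p'-\Delta v'=-(v\cdot\na v)',\qquad\dv v'=0 .$$
Test it with $wv'$, where $w=\zeta(z)\exp(-\tau|X-X_0|)$. Applying Lemma \ref{local}(c) on unit squares, we obtain
$$\int_{z>1}w|\na v'|^2\le\big(\tfrac12+C\tau\big)\int_{z>1}w|\na v'|^2+C\int_{z>1}wN^2g^2+C_\tau\exp(-\tau z_0/2).$$
For a small fixed $\tau$, this shows that the local $H^1$ norm of $v'$ is also $O(\zz^{-s-t})$.

Summing all the pieces, which Lemma \ref{noconst} allows, we find
$$g\le C\big(\zz^{-2/3}+\zz^{-s-t}\log(1+\zz)\big),\qquad N\le C\big(\zz^{-1/3}+\zz^{1/3-s-t}+\zz^{-2s}\big).$$
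Start from $s=t=1/10$. The first inequality lets us replace $t$ by $\min(t+1/20,2/3)$, so we reach $t=2/3$ in finitely many steps. The second inequality then raises $s$ to $1/5$, and next to $1/3$. Thus $N\le C\zz^{-1/3}$ and $g\le C\zz^{-2/3}$, uniformly in $n$. Theorem \ref{large} follows.\qed

\section{Proof of Theorem \ref{small}}\label{sec:small}

\emph{Proof of (i).} The trace theorem gives $\phi\in H^{1/2}_{uloc}$. By interior regularity, $|v|+|\na v|\le C\zz^{-1/3}$ for $z\ge0$. Since $j_\phi=v_3|_{z=0}+\dv_h\int_\gamma^0v_h\,dz$, it is enough to show that $\psi(\ell|D_h|)v_3|_{z=0}=O(1/\ell)$. The horizontal curl of the momentum equation is
$$\pa_zv_3=\curl_h\big(\dv_h(v_h\otimes v_h)-\Delta_hv_h+\pa_z(v_3v_h-\pa_zv_h)\big).$$
Apply $\psi(\ell|D_h|)$ and integrate over $0<z<\ell^3$. As $v_3=O(1/\ell)$ at $z=\ell^3$, we get
$$\big\|\psi(\ell|D_h|)v_3|_{z=0}\big\|_\infty\le\frac C\ell+C\int_0^{\ell^3}\big(\ell^{-2}z^{-2/3}+\ell^{-3}z^{-1/3}\big)dz\le\frac C\ell .$$

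\medskip\noindent
\emph{Proof of (ii).} The Sobolev embedding gives $\|u\otimes v\|_*\le C\|u\|_\cY\|v\|_\cY$. Consider the map sending $u$ to the solution of Proposition \ref{lin} with $F=-u\otimes u$. For small $\delta_0$, it is a contraction of the balls of $\cY$ of radii $C\|\phi\|_\cX$ and $C\delta_0$.

\medskip\noindent
\emph{Proof of (iii).} Here $\gamma=0$. Let $m(x)$ be smooth and odd, with $m=1$ for $x\ge1$. Let $V=\Gamma*(m(y_1)\delta_{z=0}\,e_2)$. Lemma \ref{whole} applies, because $\delta_{z=0}=\pa_z\zeta+\pa_z(\mathbf 1_{z>0}-\zeta)$. So $V\in\cY$, and $V$ solves the homogeneous linear system in $\{z>0\}$. Its trace $\phi^0(y_1)$ is tangential by symmetry. It belongs to $C_b^\infty$, because $\Gamma(\cdot,0)\in L^1(\R^2)$.

The function $\ell V_2(\ell x,\ell^3z)$ is the convolution in $x$ of $m(\ell x)$ with a rescaled kernel. By \eqref{Gamma}, these kernels are bounded by $C(|x|+|z|^{1/3})^{-2}$ and are locally equicontinuous in $\{z>0\}$. Their Fourier transforms $\ell^{-2}G_{22}(\xi/\ell,0,\tau/\ell^3)$ converge in $\mathcal S'$ to $\xi^4/(\xi^6+\tau^2)$, whose inverse transform in $\tau$ is $\frac12|\xi|\exp(-|z||\xi|^3)$. Therefore
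$$\ell V_2(\ell x,\ell^3)\to\frac1\pi\int_0^\infty\sin(x\xi)\exp(-\xi^3)\,d\xi,$$
and
$$\int_0^\ell V_2(x,\ell^3)\,dx\to c_0:=\frac1\pi\int_0^\infty\frac{1-\cos\xi}{\xi}\exp(-\xi^3)\,d\xi>0 .$$

Let $v$ be the solution given by (ii) for $\phi=\eps\phi^0$. By Proposition \ref{lin} and interior regularity, $v-\eps V$ and its second derivatives are $O(\eps^2z^{-1/3})$ for $z\ge1$. Moreover $\Delta V=O(z^{-1})$ and $v\cdot\na v=O(z^{-2/3})$. Since $\pa_1p=v_2+\Delta v_1-v\cdot\na v_1$, we conclude that for small $\eps$ and all large $\ell$,
$$\int_0^\ell v_2(x,0,\ell^3)\,dx\ge\frac{c_0\eps}2,\qquad p(\ell,0,\ell^3)-p(0,0,\ell^3)\ge\frac{c_0\eps}2 .$$
These are the two assertions. As $\na p\to0$, the second one also excludes $\zz^{1/3}p\in L^2_{uloc}$.\qed

\section*{Appendix: Proof of Lemma \ref{lift} and Lemma \ref{local}}

\subsection*{Proof of Lemma \ref{lift}}

Let $\varphi_k=\varphi(\cdot-k)$ be a smooth, compactly supported partition of unity on $\R^2$, indexed by the lattice. Put $\phi_k=\varphi_k\phi+(\nu\cdot\na\varphi_k)e$. Then $\sum_k\phi_k=\phi$, and $j_{\phi_k}=\dv_h(\varphi_k\nu)$ has integral zero.

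Extend $\phi_k$ to a compactly supported field in $H^1(\R^3)$. Correct its divergence by Bogovski\u\i's operator, separately above and below the graph. This gives solenoidal extensions $u_k$, bounded in $H^1(\R^3)$ and supported in balls of fixed radius. The Biot--Savart potential of $u_k$ is a gradient outside such a ball. Subtracting a gradient, we can therefore write $u_k=\curl A_k$, with $A_k$ bounded in $H^2\subset L^\infty$ and supported in a ball of fixed radius.

Let $\varrho_\eps$ be Hopf's logarithmic cut-off, built from a regularized distance to $\pa\Om$, which we take periodic if $\gamma$ is; see \cite[Section III.6]{Galdi}. It takes values in $[0,1]$, equals $1$ near $\pa\Om$ and vanishes for $z-\gamma>\eps$. It satisfies $|\na\varrho_\eps|\le C\eps/(z-\gamma)$ and $\|\varrho_\eps\|_{W^{2,\infty}}\le C_\eps$. Set $a_k=\curl(\varrho_\eps A_k)$. Then
$$\sum_k|a_k|\le\frac{C\eps}{z-\gamma}+\mathbf 1_{z-\gamma\le\eps}\sum_k|u_k| .$$
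By the Hardy, H\"older and Sobolev inequalities, \eqref{hopf} holds with the constant $C(\eps+\eps^{1/6})$. It remains to fix $\eps$ small. In the periodic case we make the construction for $k_2=0$ and translate it.\qed

\subsection*{Proof of Lemma \ref{local}}

We work on finitely many nested squares centred at $X$, with sides between $1$ and $3/2$. They lie at a positive distance from $\pa\Om$. On them $\|v\cdot\na v\|_{3/2}\le CNg$, so (a) is the interior Stokes estimate. Repeating this estimate gives successively $v\in H^2$, $v\in W^{2,6}$ and $v\in W^{3,6}$. Each step at most squares the bound. Hence $\|v\|_{C^2}+\|\na p\|_\infty\le C(1+N)^{C}$.

For (b), test the averaged equation $\bar v_1=\Delta\bar v_2-\ov{v\cdot\na v_2}$ against a fixed bump function. This bounds a weighted mean of $v_1$ by $C(1+N)g$, and Poincar\'e's inequality concludes.

For (c), note that $v'$ and $p'$ have zero mean on $b(X)$. We apply the Sobolev--Poincar\'e inequality to $v'$. We apply the Ne\v cas inequality to $p'$, using the oscillating part of \eqref{NS}. Finally, $(|v|^2)'=2\bar v\cdot v'+(|v'|^2)'$ has $L^2$ norm at most $CNg$.

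For (d) we use the inequality
$$\|w\|_\infty\le C_\eps\|w\|_{H^1}^{1-\eps}\|w\|_{W^{1,\infty}}^\eps ,$$
which holds on a two-dimensional square for every $\eps\in(0,1)$. We apply it to $(\ov{|v|^2})^{1/2}$ and $(\ov{|v'|^2})^{1/2}$. Their $H^1$ norms are at most $CN$ and $Cg$, and their Lipschitz norms are polynomial in $1+N$.

By (d) and the Cauchy--Schwarz inequality in $y_2$, we have $\|\na\ov{v\otimes v}\|_2\le C_\eps(1+N)^{1+\eps}g$. Since $g\le N$, the interior $L^2$ estimate for the averaged system gives the first part of (e). The second part follows from the interpolation inequality above, applied to $w$ minus its mean.\qed

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{CFG} J.-Y. Chemin, F. Fanelli and I. Gallagher, \emph{Ekman boundary layers in a domain with topography}, arXiv:2407.17050.

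\bibitem{DGV} A.-L. Dalibard and D. G\'erard-Varet, \emph{Nonlinear boundary layers for rotating fluids}, Anal. PDE \textbf{10} (2017), 1--42; arXiv:1511.01856.

\bibitem{DP} A.-L. Dalibard and C. Prange, \emph{Well-posedness of the Stokes--Coriolis system in the half-space over a rough surface}, Anal. PDE \textbf{7} (2014), 1253--1315.

\bibitem{Galdi} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, second ed., Springer, New York, 2011.

\bibitem{GV} D. G\'erard-Varet, \emph{Highly rotating fluids in rough domains}, J. Math. Pures Appl. \textbf{82} (2003), 1453--1498.

\bibitem{GVM} D. G\'erard-Varet and N. Masmoudi, \emph{Relevance of the slip condition for fluid flows near an irregular boundary}, Comm. Math. Phys. \textbf{295} (2010), 99--137.

\bibitem{HP} M. Higaki and C. Prange, \emph{Regularity for the stationary Navier--Stokes equations over bumpy boundaries and a local wall law}, arXiv:1911.12609.

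\bibitem{HPZ} M. Higaki, C. Prange and J. Zhuge, \emph{Large-scale regularity for the stationary Navier--Stokes equations over non-Lipschitz boundaries}, arXiv:2106.09160.

\bibitem{HB} B. J. Hoskins and F. P. Bretherton, \emph{Atmospheric frontogenesis models: mathematical formulation and solution}, J. Atmos. Sci. \textbf{29} (1972), 11--37.

\bibitem{KY} P. Konieczny and T. Yoneda, \emph{On dispersive effect of the Coriolis force for the stationary Navier--Stokes equations}, arXiv:1007.1181.

\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, \emph{Determination of solutions of boundary value problems for stationary Stokes and Navier--Stokes equations having an unbounded Dirichlet integral}, Zap. Nauchn. Sem. LOMI \textbf{96} (1980), 117--160.

\bibitem{LR} G. L\'opez Ruiz, \emph{Boundary layer formation in the quasigeostrophic model near nonperiodic rough coasts}, arXiv:2108.02705.

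\end{thebibliography}
\end{document}
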